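\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\artanh}{artanh}

\title{The Marchenko method at the critical decay rate for the discrete system associated with the derivative NLS system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Marchenko method of Aktosun and Ercan for the discrete Kaup-Newell system is extended from rapidly decaying potentials to nonsummable complex potentials. The decay hypothesis is a bound on a Hankel matrix, and it holds when $\limsup n|q_n|\cdot\limsup n|r_n|<1/8$ as $n\to+\infty$. The Marchenko system is shown to be uniquely solvable at every lattice point, and the potentials are recovered from its solution. For potentials that also lie in some $\ell^\rho(\mathbb Z)$ with $\rho<2$, its kernels are expressed in terms of the scattering data, with no restriction on the bound states or spectral singularities. The kernels are characterized in two large classes. The constant $1/8$ is shown to be optimal: at that value there is an explicit continuum of potential pairs with identical scattering coefficients and no bound states.
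\end{abstract}

\section{Introduction}

This paper concerns the inverse scattering problem for
\begin{equation}\label{KN}
\begin{bmatrix}\alpha_n\\ \beta_n\end{bmatrix}=
\begin{bmatrix}z&(z-z^{-1})q_n\\ z\,r_n&z^{-1}+(z-z^{-1})q_nr_n\end{bmatrix}
\begin{bmatrix}\alpha_{n+1}\\ \beta_{n+1}\end{bmatrix},\qquad n\in\mathbb Z,
\end{equation}
the spectral problem of the semi-discrete derivative NLS system \cite{T02,T12}. The potentials $q$ and $r$ are complex sequences, not related by any symmetry, and we always assume that
\begin{equation}\label{nd}
1-q_nr_n\ne0,\quad 1+q_nr_{n+1}\ne0,\qquad n\in\mathbb Z.
\end{equation}
The inverse problem asks for $(q,r)$ when the scattering coefficients and the bound-state data are known. Our question is how slowly $q$ and $r$ may decay.

Building on the work of Tsuchida \cite{T12}, Aktosun and Ercan \cite[Theorems 6.1 and 6.3]{AE} found a Marchenko system whose input is the scattering data of \eqref{KN} itself, together with formulas for $q_n$ and $r_n$ in terms of its solution. They assume that the potentials decay faster than every power of $|n|$. The unique solvability of the system is stated in \cite{AE} without proof. The construction also needs the transmission coefficients to be finite on the unit circle $\mathbb T$, that is, it needs the absence of spectral singularities. This can fail even for a one-point potential: if $q_0r_0=1/2$ and all other values vanish, then $T=2/(1+z^2)$, and $R=-2r_0/(1+z^2)$ is not integrable. The later papers \cite{AEU,E} develop the method for continuous systems, again with rapid decay. We know of no treatment of \eqref{KN} with nonsummable potentials.

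More is known for the related Ablowitz-Ladik system. Its standard theory \cite{APT} assumes summable potentials and no spectral singularities. In the self-adjoint case positivity makes an $\ell^2$ theory possible. There uniqueness may fail \cite{VY,TT}, and criteria for uniqueness are given in \cite{GKPY,PVY}. For the focusing symmetry with an outer transmission coefficient, see \cite{ALMTW,M}. These $\ell^2$ methods depend on the symmetry, which is absent here.

To state our hypothesis, let $\ell^2_+$ consist of the sequences on $\mathbb Z$ that are square summable over $n\ge0$. For a sequence $w$ we put
\[
H_n(w):=\big[w_{n+i+j}\big]_{i,j\ge0},\qquad
\nu(w):=\lim_{n\to+\infty}\|H_n(|w|)\|\in[0,\infty],
\]
with the operator norm on $\ell^2$. The functional $\nu$ is monotone in $|w|$, subadditive, and shift invariant. If $\nu(w)<\infty$, then $w\in\ell^2_+$ and every $H_n(w)$ is bounded. We call $(q,r)$ \emph{subcritical} if $q\in\ell^2_+$ and, for some $\kappa>0$,
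\begin{equation}\label{sub}
\nu(w)<\frac\pi2,\qquad w_n:=\max\big\{\kappa\,|q_n-q_{n+1}|,\ \kappa^{-1}|r_{n+1}|\big\}.
\end{equation}
Hilbert's inequality gives $\nu(1/n)\le\pi$. Taking $\kappa^2=\beta/(2\alpha)$, we see that $(q,r)$ is subcritical whenever, for $n\ge1$ and some $\alpha,\beta>0$,
\begin{equation}\label{coul}
|q_n|\le\frac\alpha n+\varepsilon_n,\quad |r_n|\le\frac\beta n+\varepsilon_n,\qquad
\alpha\beta<\frac18,\quad \nu(\varepsilon)=0.
\end{equation}
We have $\nu(\varepsilon)=0$ if $\sum\varepsilon_n<\infty$, if $\sum n\varepsilon_n^2<\infty$, or if $\varepsilon_n=o(1/n)$. Only the tail at $+\infty$ is restricted, so the potentials need not be small.

Our main results are Theorems~\ref{main}, \ref{data}, and \ref{sharp}. By the first, every subcritical pair satisfies the Marchenko system of \cite{AE}, and that system is uniquely solvable for each $n$. The recovery formulas of \cite{AE} remain true with Abel summation. The second gives the kernels in terms of the scattering data when in addition $q,r\in\ell^\rho(\mathbb Z)$ for some $\rho<2$. It allows arbitrary spectral singularities and infinitely many bound states. The third shows that the scattering data no longer determine the potentials when $\nu(w)=\pi/2$ in \eqref{sub} or $\alpha\beta=1/8$ in \eqref{coul}. Thus both constants are optimal and both inequalities must be strict. We do not claim that \eqref{sub} is necessary for an individual pair.

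Several of our tools have earlier sources. The gauge transformation is that of \cite{AE,T12}. Reading a Marchenko system as wave propagation through layers is classical \cite{BK}. Hankel operators were used to remove assumptions at $-\infty$ for the Schr\"odinger equation in \cite{GR1}, and to treat slow decay in \cite{GR2}. The proof of Proposition~\ref{bdry} adapts the bisection method of Christ and Kiselev \cite{CK}. The number $\pi/2$ also occurs as the $L^1$ threshold of Klaus and Shaw \cite{KS} for Zakharov-Shabat eigenvalues. Our counterexample uses a binary Darboux transformation at a point of the continuous spectrum, as is done in \cite{R} for the Schr\"odinger equation.

Section~2 contains the gauge transformation and its inverse. Section~3 treats the Jost solutions and the recovery formulas. The estimate behind \eqref{sub} is proved in Section~4 and applied to the Marchenko system in Section~5. In Section~6 we solve the inverse problem, in Section~7 we characterize the kernels, and in Section~8 we prove optimality.

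\section{The gauge transformation}

We write $\lambda:=z^2$ and $Z:=\operatorname{diag}(z,z^{-1})$. The components of a vector are denoted by $[\,\cdot\,]_1$ and $[\,\cdot\,]_2$. An overbar is only a label. The Ablowitz-Ladik system is
\begin{equation}\label{AL}
\Psi_n=ZP_n\Psi_{n+1},\qquad P_n:=\begin{bmatrix}1&p_n\\ s_n&1\end{bmatrix}.
\end{equation}
For it we always require $p,s\in\ell^2_+$ and $1-p_ns_n\ne0$, and we put $\delta_n:=\prod_{j\ge n}(1-p_js_j)$. Given $q,r\in\ell^2_+$, we define
\[
d_n:=\prod_{j\ge n}(1-q_jr_j),\quad e_n:=\prod_{j\ge n}(1+q_jr_{j+1}),\quad
\Gamma_n:=\begin{bmatrix}e_n&-q_nd_{n+1}\\ r_ne_n&d_n\end{bmatrix},
\]
\begin{equation}\label{ps}
p_n:=(q_n-q_{n+1}-q_nq_{n+1}r_{n+1})\frac{d_{n+2}}{e_n},\qquad
s_n:=r_{n+1}\frac{e_{n+1}}{d_{n+1}}.
\end{equation}
This is the transformation of \cite{AE}, normalized so that $\Gamma_n\to I$ as $n\to+\infty$.

\begin{proposition}\label{gauge}
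Let $q,r\in\ell^2_+$, and define $(p,s)$ by \eqref{ps}.
\begin{enumerate}
\item[\rm(a)] We have $1-p_ns_n\ne0$, and $\Psi_n$ solves \eqref{AL} if and only if $\Gamma_n\Psi_n$ solves \eqref{KN}.
\item[\rm(b)] The sequence $w$ in \eqref{sub} satisfies $\nu(w)=\nu(\max\{\kappa|p|,\kappa^{-1}|s|\})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathsf L(x)$ and $\mathsf U(x)$ be the lower and upper triangular matrices with unit diagonal and off-diagonal entry $x$. The matrix in \eqref{KN} is $X_n=\mathsf L(r_n)\mathsf U(-q_n)Z\,\mathsf U(q_n)$, and $\Gamma_n=\mathsf L(r_n)\mathsf U(-q_n)\operatorname{diag}(e_n,d_{n+1})$. Multiplying out $\mathsf U(q_n)\mathsf L(r_{n+1})\mathsf U(-q_{n+1})$ gives $\Gamma_n^{-1}X_n\Gamma_{n+1}=ZP_n$, which proves (a). By \eqref{ps}, each of the two maxima in (b) is at most $1+o(1)$ times the other.
\end{proof}

A solution to \eqref{AL} at $z=1$ allows us to go back from $(p,s)$ to $(q,r)$.

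\begin{proposition}\label{back}
Let $[\xi_n\ \eta_n]^T$ solve \eqref{AL} at $z=1$, with $\xi\in\ell^2_+$, with $\eta_n\to1$ as $n\to+\infty$, and with $\eta_n\ne0$ for all $n$. Then
\begin{equation}\label{qr}
q_n:=\frac{\xi_n\eta_n}{\delta_n},\qquad r_{n+1}:=\frac{s_n\delta_{n+1}}{\eta_n\eta_{n+1}}
\end{equation}
belong to $\ell^2_+$ and satisfy \eqref{nd} and \eqref{ps}, with $d_{n+1}=1/\eta_n$ and $e_n=\eta_n/\delta_n$.
\end{proposition}

\begin{proof}
Since $\eta_n-s_n\xi_{n+1}=\eta_{n+1}$ and $\eta_n-s_n\xi_n=(1-p_ns_n)\eta_{n+1}$, we have
\[
1-q_{n+1}r_{n+1}=\frac{\eta_{n+1}}{\eta_n},\qquad
1+q_nr_{n+1}=\frac{\eta_n}{(1-p_ns_n)\eta_{n+1}}.
\]
This gives \eqref{nd}, the values of $d_{n+1}$ and $e_n$, and the second formula in \eqref{ps}. The right-hand side of the first formula becomes $[\xi_n-(1-p_ns_n)\xi_{n+1}]/\eta_n=p_n$.
\end{proof}

\section{The Jost solutions and the recovery formulas}

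Off the unit circle, square summability suffices to construct the Jost solutions. By the \emph{truncation at $N$} we mean the pair obtained from $(p,s)$ by setting $p_k=s_k=0$ for $k\ge N$.

\begin{proposition}\label{jost}
For $0<|z|<1$, the system \eqref{AL} has exactly one solution with $z^{-n}\psi_n^{(p,s)}\to[0\ 1]^T$ as $n\to+\infty$. For $|z|>1$ it has exactly one solution with $z^n\bar\psi_n^{(p,s)}\to[1\ 0]^T$. These have convergent expansions
\begin{equation}\label{exp}
z^{-n}\psi_n^{(p,s)}=\sum_{h\ge0}M_n^h\lambda^h,\quad
z^{n}\bar\psi_n^{(p,s)}=\sum_{h\ge0}\bar M_n^h\lambda^{-h},\qquad
[\bar M_n^0\ \ M_n^0]=I.
\end{equation}
Each coefficient is the limit of the corresponding coefficients for the truncations. With $M_n^{-1}=\bar M_n^{-1}=0$, we have
\begin{equation}\label{rec}
\begin{aligned}
{}[M_n^h]_1&=[P_nM_{n+1}^{h-1}]_1,&\qquad [M_n^h]_2&=[P_nM_{n+1}^{h}]_2,\\
[\bar M_n^h]_1&=[P_n\bar M_{n+1}^{h}]_1,& [\bar M_n^h]_2&=[P_n\bar M_{n+1}^{h-1}]_2.
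\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Write $z^{-n}\psi_n^{(p,s)}=[x_n\ y_n]^T$. The system and its asymptotic condition are equivalent to the boundedness of $y_n$ at $+\infty$ together with
\[
x_n=\sum_{j\ge n}\lambda^{j-n+1}p_jy_{j+1},\qquad y_n=1+\sum_{j\ge n}s_jx_{j+1}.
\]
By the Young and Cauchy-Schwarz inequalities, the resulting operator on $y\in\ell^\infty[n_0,\infty)$ has norm at most $\|p\|_2\|s\|_2/(1-|\lambda|)$, with norms taken over $[n_0,\infty)$. On a compact subset of $|\lambda|<1$ it is therefore a uniform contraction for large $n_0$. It is analytic in $\lambda$, and it is the uniform norm limit of the operators for the truncations. The system \eqref{AL} continues the solution to $n<n_0$. For $\bar\psi_n^{(p,s)}$ we exchange the two components, $p$ with $s$, and $z$ with $1/z$. Comparing coefficients in \eqref{AL} gives \eqref{rec}.
\end{proof}

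The Jost solutions to \eqref{KN} are $\psi_n:=\Gamma_n\psi_n^{(p,s)}$ and $\bar\psi_n:=\Gamma_n\bar\psi_n^{(p,s)}$. Thus $M_n^h$ and $\bar M_n^h$ are the vectors called $M^{(q,r)}_{n(n+2h)}$ and $\bar M^{(q,r)}_{n(n+2h)}$ in \cite{AE}. The recovery formulas of \cite{AE} use their sums over $h$, which may now diverge. We use instead the Abel means
\[
S_n(t)=\begin{bmatrix}S_n^{11}&S_n^{12}\\ S_n^{21}&S_n^{22}\end{bmatrix}
:=\sum_{h\ge0}t^h\,[\bar M_n^h\ \ M_n^h],\qquad 0<t<1.
\]

\begin{theorem}\label{abel}
Let $q,r\in\ell^2_+$. For every $n\in\mathbb Z$ we have
\begin{equation}\label{recover}
q_n=\lim_{t\uparrow1}\frac{S_n^{12}S_n^{22}}{\det S_n},\qquad
r_n=\lim_{t\uparrow1}\left(\frac{S_{n-1}^{21}}{S_{n-1}^{22}}-\frac{S_n^{21}}{S_n^{22}}\right).
\end{equation}
Moreover, $S_n^{22}\to1/d_{n+1}$ as $t\uparrow1$, and $\sum_{k\ge n}|S_k^{12}|^2$ is bounded in $t$ for large $n$.
\end{theorem}

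\begin{proof}
Let $[A_n\ B_n]^T$ be $z^{-n}\psi_n$ at $\lambda=t$, and let $[\bar A_n\ \bar B_n]^T$ be $z^n\bar\psi_n$ at $\lambda=1/t$. By \eqref{KN},
\begin{equation}\label{AB}
\begin{aligned}
A_n&=tA_{n+1}-(1-t)q_nB_{n+1},&\quad B_n&=B_{n+1}+r_nA_n,\\
\bar A_n&=\bar A_{n+1}+(1-t)q_n\bar B_{n+1},& \bar B_n&=t\bar B_{n+1}+r_n\bar A_n.
\end{aligned}
\end{equation}
Hence $A_n=-(1-t)\sum_{j\ge n}t^{j-n}q_jB_{j+1}$ and $B_n=1+\sum_{j\ge n}r_jA_j$. On a half line where $\|q\|_2\|r\|_2\le1/2$, these imply $\|B\|_\infty\le2$ and $\|A\|_2\le2\|q\|_2$ for all $t$. Every $x\in\ell^2_+$ satisfies $\sum_{j\ge n}t^{j-n}|x_j|=o((1-t)^{-1/2})$. In particular $A\to0$ weakly in $\ell^2$, and we get the first two of the relations
\begin{equation}\label{oo}
A_n=o\big((1-t)^{1/2}\big),\quad B_n\to1,\quad
\bar B_n=o\big((1-t)^{-1/2}\big),\quad \bar A_n\to1.
\end{equation}
The other two follow in the same way, with $(1-t)\bar B$ and $\bar A$ in the roles of $A$ and $B$. By \eqref{AB}, the relations \eqref{oo} extend to all $n$.

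Now $S_n=\Gamma_n^{-1}\left[\begin{smallmatrix}\bar A_n&A_n\\ \bar B_n&B_n\end{smallmatrix}\right]$, and so
\[
S_n^{12}=\frac{A_n+q_nB_{n+1}}{e_n},\quad S_n^{21}=\frac{t\bar B_{n+1}}{d_{n+1}},\quad
S_n^{22}=\frac{B_{n+1}}{d_{n+1}},\quad \det S_n\to\frac1{e_nd_{n+1}}.
\]
This proves everything except the formula for $r_n$. By \eqref{AB}, the difference in that formula equals
\[
t\,\frac{r_n\bar A_nB_{n+1}-(1-t)\bar B_{n+1}B_{n+1}-r_nA_n\bar B_{n+1}}{B_nB_{n+1}},
\]
which tends to $r_n$ by \eqref{oo}.
\end{proof}

To define scattering coefficients we need values on $\mathbb T$. Let $N^+$ be the Smirnov class of $|\lambda|<1$, and let $N^-$ be its image under $\lambda\mapsto1/\lambda$. We use the following standard facts \cite{D,Y}. The class $N^+$ is an algebra, its elements are determined by their boundary values, and $N^+\cap L^a(\mathbb T)$ is the Hardy space $H^a$. Its nonzero elements are the products of a Blaschke product, a singular inner function, and an outer function. It is complete in the metric $\int_{\mathbb T}\log(1+|f-g|)$, and convergence in this metric implies locally uniform convergence in the disk.

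\begin{proposition}\label{bdry}
Let $q,r\in\ell^\rho(\mathbb Z)$ for some $\rho<2$. For almost every $z\in\mathbb T$, the system \eqref{KN} has solutions with
\[
[z^n\bar\psi_n\ \ z^{-n}\psi_n]\to I\ \ (n\to+\infty),\qquad
[z^n\phi_n\ \ z^{-n}\bar\phi_n]\to I\ \ (n\to-\infty).
\]
As functions of $\lambda$, the entries of $z^{-n}\psi_n$ and $z^n\phi_n$ belong to $N^+$, and those of $z^n\bar\psi_n$ and $z^{-n}\bar\phi_n$ belong to $N^-$. Their extensions off $\mathbb T$ have the same asymptotics. Also, $\det[\phi_n\ \psi_n]\ne0$ at $\lambda=0$ and $\det[\bar\psi_n\ \bar\phi_n]\ne0$ at $\lambda=\infty$.
\end{proposition}

\begin{proof}
We may take $\rho>1$. Let $\rho'>2$ be the conjugate exponent, and note that $p,s\in\ell^\rho(\mathbb Z)$. For $\lambda\in\mathbb T$ and a finite interval $J\subset\mathbb Z$, put
\[
U_j:=\begin{bmatrix}0&p_j\lambda^{j+1}\\ s_j\lambda^{-j-1}&0\end{bmatrix},\qquad
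\Pi_J:=\prod_{j\in J}(I+U_j),\qquad F_J:=\sum_{j\in J}U_j,
\]
with $j$ increasing from left to right. For the truncation at $N$ we have $Z^n[\bar\psi_n^{(p,s)}\ \psi_n^{(p,s)}]=\Pi_{[n,N)}$. Define the mass of $J$ as $m(J):=\sum_{j\in J}(|p_j|^\rho+|s_j|^\rho)$.

Starting from an interval $J_0$, split each interval having more than one point into a single point and at most two intervals, each with at most half its mass. This produces a finite tree. Its generation $k\ge1$ has at most $3\cdot2^{k-1}$ members, each of mass at most $2^{1-k}m(J_0)$. Fix $1<\tau<2^{1/\rho-1/2}$. Let $\mathcal G_k(J)$ be the set of descendants of $J$ lying $k$ generations below it, and put
\[
Q_J:=\sum_{k\ge0}\tau^{2k}\sum_{J'\in\mathcal G_k(J)}\|F_{J'}\|^2.
\]
The Hausdorff-Young and Minkowski inequalities give
\begin{equation}\label{HY}
\|Q_{J_0}\|_{L^{\rho'/2}(\mathbb T)}\le C\,m(J_0)^{2/\rho}.
\end{equation}

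Fix $\lambda$ and call $J$ good if $Q_J^{1/2}\le(\tau-1)/8$. For good $J$, let $E_k$ be the sum of $\|\Pi_{J'}-I-F_{J'}\|$ over $J'\in\mathcal G_k(J)$. Single points contribute zero. Expanding the product over the children of each $J'$, we find by downward induction on $k$ that
\[
E_k\le E_{k+1}+2\big(\tau^{-k-1}Q_J^{1/2}+E_{k+1}\big)^2\le\tau^{-k}Q_J^{1/2}.
\]
Thus $\|\Pi_{J'}-I\|\le2\tau^{-k}Q_J^{1/2}$ on $\mathcal G_k(J)$. An initial segment $J''$ of $J$ is a disjoint union of at most two members of each generation. Therefore
\begin{equation}\label{init}
\|\Pi_{J''}-I\|\le CQ_J^{1/2}.
\end{equation}
The number of intervals that are not good is at most $C\sum_JQ_J\le C'Q_{J_0}$. Hence $J_0$ is partitioned into at most $1+3C'Q_{J_0}$ good intervals and single points, and
\begin{equation}\label{logb}
\log^+\|\Pi_{J_0}\|\le C(1+Q_{J_0}).
\end{equation}
All these constants are independent of $J_0$.

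By \eqref{HY}, \eqref{init}, and Chebyshev's inequality, $\sup_{N>n}\|\Pi_{[n,N)}-I\|\to0$ in measure as $n\to+\infty$, and hence almost everywhere along a subsequence. It follows that $\Pi_{[n,N)}$ converges almost everywhere as $N\to\infty$. The limit has determinant $\delta_n\ne0$, so it tends to $I$ as $n\to+\infty$. Since $\rho'/2>1$, the functions in \eqref{logb} are uniformly integrable. The polynomials $z^{-n}\psi_n^{(p,s)}$ of the truncations are therefore Cauchy in $N^+$, and their limit is the function in \eqref{exp}. The same holds for $z^n\bar\psi_n^{(p,s)}$ in $N^-$.

For the left end, let $c_n:=\prod_{j<n}(1-p_js_j)$. The substitution
\[
\hat\Psi_{-n}:=c_n\begin{bmatrix}0&1\\1&0\end{bmatrix}Z^{-1}\Psi_n
\]
turns \eqref{AL} into the same system with potentials $-s_{-n-1}$ and $-p_{-n-1}$. If $[\hat x_k\ \hat y_k]^T$ is $z^{-k}\psi_k$ for that system, then $z^n\phi_n^{(p,s)}=c_n^{-1}[\hat y_{-n}\ \ \hat x_{-n}/\lambda]^T$. This lies in $N^+$, and its first component is nonzero at $\lambda=0$. The solution $\bar\phi_n^{(p,s)}$ is treated symmetrically. Since $\Gamma_n\to\operatorname{diag}(e_{-\infty},d_{-\infty})$ as $n\to-\infty$, it remains to put $\phi_n:=\Gamma_n\phi_n^{(p,s)}/e_{-\infty}$ and $\bar\phi_n:=\Gamma_n\bar\phi_n^{(p,s)}/d_{-\infty}$.
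\end{proof}

The matrix in \eqref{KN} has determinant $1$, so $\det[\bar\psi_n\ \psi_n]=1$. As in \cite{AE}, the transmission coefficients and the right reflection coefficients are defined by
\begin{equation}\label{scat}
T\phi_n=\bar\psi_n+R\psi_n,\qquad \bar T\bar\phi_n=\psi_n+\bar R\bar\psi_n,
\end{equation}
now almost everywhere on $\mathbb T$. We have $1/T=\det[\phi_n\ \psi_n]\in N^+$ and $1/\bar T=\det[\bar\psi_n\ \bar\phi_n]\in N^-$.

\section{The basic estimate}

The constant in \eqref{sub} comes from the following bound for a discrete Goursat problem. The bound does not depend on the size of the grid.

\begin{proposition}\label{goursat}
Let $V$ be an $N\times N$ matrix with nonnegative entries and $\|V\|\le\theta<\pi/2$. Let $|a_{ij}|,|b_{ij}|\le V_{ij}$, and consider
\begin{equation}\label{G}
f_{i,j+1}=f_{ij}+a_{ij}g_{ij},\quad g_{i+1,j}=g_{ij}+b_{ij}f_{ij},\qquad 0\le i,j<N.
\end{equation}
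The map $\mathcal T$ on $\mathbb C^{2N}$ that sends $((f_{i0}),(g_{0j}))$ to $((f_{iN}),(g_{Nj}))$ satisfies
\[
\|\mathcal T-I\|\le\frac{\theta}{1-2\theta/\pi}.
\]
\end{proposition}

\begin{proof}
By continuity and monotonicity of the bound, we may assume that all $V_{ij}>0$ and $\|V\|=\theta$. The Perron-Frobenius theorem gives positive vectors $x,y$ with $Vy=\theta x$ and $V^Tx=\theta y$. Put $\mu_{ij}:=V_{ij}y_j/x_i$ and $\mu'_{ij}:=V_{ij}x_i/y_j$. Then
\[
\sum_j\mu_{ij}=\theta,\qquad \sum_i\mu'_{ij}=\theta,\qquad \mu_{ij}\mu'_{ij}=V_{ij}^2.
\]
Let $F:=(\sum_{i,j}\mu_{ij}|f_{ij}|^2)^{1/2}$ and $G:=(\sum_{i,j}\mu'_{ij}|g_{ij}|^2)^{1/2}$.

Fix $i$ and divide $[0,\theta]$ into consecutive intervals of lengths $\mu_{ij}$. Let $u$ be the continuous function with $u(0)=0$ that increases linearly by $|a_{ij}g_{ij}|$ on the $j$th interval. On that interval $|f_{ij}-f_{i0}|\le u$. Wirtinger's inequality for functions vanishing at one endpoint gives
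\[
\sum_j\mu_{ij}|f_{ij}-f_{i0}|^2\le\int_0^\theta u^2
\le\Big(\frac{2\theta}\pi\Big)^2\int_0^\theta(u')^2
\le\Big(\frac{2\theta}\pi\Big)^2\sum_j\mu'_{ij}|g_{ij}|^2.
\]
Summing over $i$, and arguing in the same way for $g$, we obtain
\[
F\le\sqrt\theta\,\|(f_{i0})\|+\frac{2\theta}\pi G,\qquad
G\le\sqrt\theta\,\|(g_{0j})\|+\frac{2\theta}\pi F.
\]
Hence $(F^2+G^2)^{1/2}$ is at most $\sqrt\theta/(1-2\theta/\pi)$ times the norm of the input. Finally, the Cauchy-Schwarz inequality gives $\sum_i|f_{iN}-f_{i0}|^2\le\theta G^2$ and $\sum_j|g_{Nj}-g_{0j}|^2\le\theta F^2$.
\end{proof}

\section{The Marchenko system and its solvability}

For kernels $\Omega,\bar\Omega\in\ell^2_+$ and for $i\ge0$, we define
\[
\bar W_n^i:=\bar M_n^i+\sum_{h\ge0}M_n^h\,\Omega_{n+h+i},\qquad
W_n^i:=M_n^i+\sum_{h\ge0}\bar M_n^h\,\bar\Omega_{n+h+i}.
\]
The Marchenko system at the site $n$ is
\begin{equation}\label{Mar}
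\bar W_n^i=0,\quad W_n^i=0,\qquad i\ge1,
\end{equation}
where $[\bar M_n^0\ M_n^0]=I$ and the unknowns are square summable in $h$. This is the system of \cite[Theorem 6.1]{AE} without the entries that vanish by parity. Our $\Omega_k$ and $\bar\Omega_k$ correspond to $\Omega_{2k}^{(q,r)}$ and $\bar\Omega_{2k}^{(q,r)}$ there. In each of the two components, the operator acting on $((\bar M_n^h)_{h\ge1},(M_n^h)_{h\ge1})\in\ell^2\oplus\ell^2$ is
\[
\mathcal M_n:=\begin{bmatrix}I&H_{n+2}(\Omega)\\ H_{n+2}(\bar\Omega)&I\end{bmatrix}.
\]
We first compare neighboring sites, using $\sigma_n:=[\bar W_n^0]_1$ and $\sigma_n':=[W_n^0]_2$.

\begin{proposition}\label{step}
Suppose that $M_{n+1}^h,\bar M_{n+1}^h$ solve \eqref{Mar} at the site $n+1$. Let $p_n,s_n$ be any numbers, and define $M_n^h,\bar M_n^h$ by \eqref{rec}.
\begin{enumerate}
\item[\rm(a)] The system \eqref{Mar} holds at the site $n$ if and only if
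\begin{equation}\label{two}
[W_{n+1}^0]_1+p_n\sigma'_{n+1}=0,\qquad [\bar W_{n+1}^0]_2+s_n\sigma_{n+1}=0.
\end{equation}
The values $\Omega_{n+1},\bar\Omega_{n+1}$ do not occur in \eqref{Mar} at the site $n+1$, and exactly one choice of them satisfies \eqref{two}.
\item[\rm(b)] If \eqref{two} holds, then $\sigma_n=(1-p_ns_n)\sigma_{n+1}$.
\item[\rm(c)] If $\mathcal M_{n+1}$ is bounded and invertible, then the invertibility of $\mathcal M_n$ is equivalent to $\sigma_{n+1}\ne0$, and also to $\sigma'_{n+1}\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Substituting \eqref{rec} in the definitions shows that $W_n^i$ and $\bar W_n^i$ obey \eqref{rec} for $i\ge1$, and that $[\bar W_n^0]_1=[P_n\bar W_{n+1}^0]_1$. So all the equations at the site $n$ hold, except possibly $[W_n^1]_1=0$ and $[\bar W_n^1]_2=0$. These two are \eqref{two}. Of the two new kernel values, the first equation contains only $\bar\Omega_{n+1}$ and the second only $\Omega_{n+1}$, each with coefficient $1$. This proves (a). Then $\sigma_n=\sigma_{n+1}+p_n[\bar W_{n+1}^0]_2$ gives (b).

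Deleting the first row and column of the first block of $\mathcal M_n$ leaves $\mathcal M_{n+1}$. The vector $(([\bar M_{n+1}^h]_1)_{h\ge0},([M_{n+1}^h]_1)_{h\ge1})$ has first entry $1$, and $\mathcal M_n$ maps it to $(\sigma_{n+1},0,0,\dots)$. Hence $\sigma_{n+1}$ is the Schur complement of $\mathcal M_{n+1}$ in $\mathcal M_n$. Deleting instead the first row and column of the second block gives $\sigma'_{n+1}$. This proves (c).
\end{proof}

We can now establish the Marchenko method for subcritical pairs. No decay or boundedness is required at $-\infty$.

\begin{theorem}\label{main}
Let $(q,r)$ be subcritical, and let $M_n^h,\bar M_n^h$ be as in \eqref{exp}.
\begin{enumerate}
\item[\rm(a)] For each $n$, the coefficients $M_n^h$ and $\bar M_n^h$ are square summable in $h$.
\item[\rm(b)] There is exactly one pair $\Omega,\bar\Omega\in\ell^2_+$ for which \eqref{Mar} holds at every site. The numbers $\nu(\Omega)$ and $\nu(\bar\Omega)$ are finite, and they vanish if $\nu(w)=0$.
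\item[\rm(c)] For every $n\in\mathbb Z$, the operator $\mathcal M_n$ is bounded and invertible. Thus \eqref{Mar} has a unique solution, and \eqref{recover} recovers $(q,r)$ from it.
\item[\rm(d)] For large $n$, the operator $(L_nx)_i:=\sum_{h\ge0}[\bar M_{n+i}^h]_1\,x_{i+h}$, $i\ge0$, is bounded and bounded below on $\ell^2$.
\end{enumerate}
Apart from the reference to \eqref{recover}, these statements hold for every system \eqref{AL} with $\nu(\max\{\kappa|p|,\kappa^{-1}|s|\})<\pi/2$, with this number in place of $\nu(w)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{gauge} and Theorem~\ref{abel}, it suffices to prove the last assertion. Conjugation by a constant diagonal matrix replaces $(p,s,\bar\Omega,\Omega)$ with $(\kappa p,s/\kappa,\kappa\bar\Omega,\Omega/\kappa)$, so we take $\kappa=1$. Put $v:=\max\{|p|,|s|\}$ and fix $\nu(v)<\theta<\pi/2$. Choose $\epsilon>0$ and $n_0$ so that $(1+\epsilon)\|H_{n_0}(v)\|\le\theta$, and so that $|\delta_k|^{\pm1}\le1+\epsilon$ for $k\ge n_0$ and for all truncations. Fix $n\ge n_0$.

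\emph{Step 1: a wave problem.} In this step and the next we use the truncation at $N>n$. For $i,j\ge0$ and $k:=n+i+j$, consider
\begin{equation}\label{w1}
f_{ij}=f_{i,j+1}+p_kg_{i+1,j},\qquad g_{ij}=g_{i+1,j}+s_kf_{i,j+1}.
\end{equation}
Let $f^0_i:=f_{i0}$ and $g^0_j:=g_{0j}$. Let $f_i^\infty$ be the value of $f_{ij}$ for large $j$, and $g_j^\infty$ the value of $g_{ij}$ for large $i$. With $\tilde f_{ij}:=f_{ij}/\delta_k$ and $\tilde g_{ij}:=g_{ij}/\delta_k$, the system \eqref{w1} is equivalent to each of
\begin{align}
f_{i,j+1}&=f_{ij}-p_k\delta_{k+1}\tilde g_{i+1,j},&
\tilde g_{ij}&=\tilde g_{i+1,j}+s_k\delta_k^{-1}f_{ij},\label{w2}\\
\tilde f_{ij}&=\tilde f_{i,j+1}+p_k\delta_k^{-1}g_{ij},&
g_{i+1,j}&=g_{ij}-s_k\delta_{k+1}\tilde f_{i,j+1},\label{w3}\\
\tilde f_{i,j+1}&=\tilde f_{ij}-p_k\tilde g_{ij},&
\tilde g_{i+1,j}&=\tilde g_{ij}-s_k\tilde f_{ij}.\label{w4}
\end{align}
The coupling terms vanish outside a finite square. After reversing the order of its rows or columns as needed, each of \eqref{w1}--\eqref{w4} has the form \eqref{G}, with coefficients bounded by the entries of $V:=(1+\epsilon)H_n(v)$. Such reversals do not change the norm of a matrix. Hence Proposition~\ref{goursat} gives
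\begin{equation}\label{four}
\|f^0\|+\|f^\infty\|+\|g^0\|+\|g^\infty\|\le C\big(\|f^a\|+\|g^b\|\big)
\end{equation}
for all four choices of $a,b\in\{0,\infty\}$, with $C$ independent of $N$.

\emph{Step 2: the Hankel matrices.} At the sites $N,N+1,\dots$ the system \eqref{Mar} holds with $\Omega_k=\bar\Omega_k=0$ for $k>N$. Proposition~\ref{step}(a) extends these kernels so that it holds at all sites. Put $H:=H_{n+1}(\Omega)$ and $\bar H:=H_{n+1}(\bar\Omega)$. By \eqref{rec}, the solution to \eqref{w1} with given $f^\infty,g^\infty$ is
\begin{equation}\label{rep}
\begin{aligned}
f_{ij}&=\sum_{h\ge0}\big([\bar M_k^h]_1f^\infty_{i+h}+[M_k^{h+1}]_1g^\infty_{j+h}\big),\\
g_{ij}&=\sum_{h\ge0}\big([\bar M_k^{h+1}]_2f^\infty_{i+h}+[M_k^{h}]_2g^\infty_{j+h}\big).
\end{aligned}
\end{equation}
If $f^\infty=\bar Hg^\infty$, this gives $f_i^0=\sum_j[W_{n+i}^{j+1}]_1g_j^\infty=0$. Similarly, $g^\infty=Hf^\infty$ implies $g^0=0$. Thus $\bar H$ is the block $g^\infty\mapsto f^\infty$ of the map $\mathcal T$ for \eqref{w2}, and $H$ is the block $f^\infty\mapsto g^\infty$ of the map $\mathcal T$ for \eqref{w3}.

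Take the solution with arbitrary data $(f^\infty,g^\infty)=(x,y)$. Subtracting the solution with data $(\bar Hy,y)$ does not change $f^0$, so \eqref{four} gives $\|f^0\|\le C\|x-\bar Hy\|$. Likewise $\|g^0\|\le C\|y-Hx\|$. The case $a=b=0$ of \eqref{four} now yields
\begin{equation}\label{low}
\|x\|+\|y\|\le C^2\big(\|x-\bar Hy\|+\|y-Hx\|\big).
\end{equation}
For $y=0$ we have $f^0=L_nx$, and \eqref{four} also gives
\begin{equation}\label{Lb}
C^{-1}\|x\|\le\|L_nx\|\le C\|x\|.
\end{equation}

\emph{Step 3: the limit $N\to\infty$.} An entry of any of the four maps $\mathcal T$ is a sum over monotone lattice paths joining an input to an output. Each path contributes the product of the coefficients at its finitely many corners. This product converges as $N\to\infty$, and it is bounded by the corresponding product of entries of $V$. Summing these bounds over all paths defines a nonnegative matrix $\mathcal V$. Proposition~\ref{goursat} with $a_{ij}=b_{ij}=V_{ij}$ on growing squares, and monotone convergence, give
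\[
\|\mathcal V-I\|\le\frac\theta{1-2\theta/\pi}.
\]
By dominated convergence the four maps converge strongly, and each of their rows converges in $\ell^2$.

Consequently $H$, $\bar H$, and $L_n$ converge strongly, and the kernels converge in $\ell^2$ on $k>n$. By \eqref{rep} with $i=j=0$, the sequences $(M_n^h)_h$ and $(\bar M_n^h)_h$ converge in $\ell^2$. Their limits are identified by Proposition~\ref{jost}. Therefore (a), \eqref{Mar}, \eqref{low}, and \eqref{Lb} hold for the untruncated pair at all $n\ge n_0$. This proves (d). Domination by $\mathcal V$ also shows that $\nu(\Omega)$ and $\nu(\bar\Omega)$ are at most $\theta/(1-2\theta/\pi)$, where $\theta>\nu(v)$ may be arbitrarily close to $\nu(v)$.

\emph{Step 4: the remaining sites.} The recursion \eqref{rec} extends (a) to all $n$, and Proposition~\ref{step}(a) extends the kernels. The equations $[W_{n+i}^1]_1=0$, $i\ge0$, say that $L_n$ maps $(\bar\Omega_{n+1+i})_i$ to $-(p_{n+i})_i$. By (d) they determine $\bar\Omega_k$ for large $k$. The symmetric argument applies to $\Omega_k$, and Proposition~\ref{step}(a) determines the other values. This proves (b).

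Hankel matrices are symmetric, so \eqref{low} says that both $\mathcal M_{n-1}$ and its transpose are bounded below. Hence $\mathcal M_n$ is invertible for all large $n$. By Proposition~\ref{step}(c), $\sigma_n\ne0$ for large $n$. By Proposition~\ref{step}(b), $\sigma_n\ne0$ for all $n$. Downward induction with Proposition~\ref{step}(c) proves (c).
\end{proof}

\section{The bound states and the inverse problem}

It remains to compute the kernels from the scattering data. In this section $q,r\in\ell^\rho(\mathbb Z)$ for some $\rho<2$. The function $R$ need not be integrable, and $1/T$ may have infinitely many zeros in the disk. We therefore record the bound-state information as follows.

\begin{definition}
A dependency function for $T$ is a function $\gamma\in N^+$ such that the entries of $T(\phi_0-\gamma\psi_0)$ belong to $N^+$. A dependency function for $\bar T$ is a function $\bar\gamma\in N^-$ such that the entries of $\bar T(\bar\phi_0-\bar\gamma\bar\psi_0)$ belong to $N^-$.
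\end{definition}

At a zero $\lambda_j=z_j^2$ of $1/T$ of order $m_j$, the vector $\phi_0-\gamma\psi_0$ must vanish to order at least $m_j$. By the Leibniz rule, this says that the $z$-derivatives of $\gamma(z^2)$ at $z_j$, of orders $0,\dots,m_j-1$, are the dependency constants of \cite[Section 4]{AE}. If $1/T$ has no singular inner factor, this is the only requirement on $\gamma\in N^+$. In general $\gamma$ carries the same information modulo the whole inner factor of $1/T$.

For $\epsilon>0$, let $O_\epsilon$ be the outer function with $O_\epsilon(0)>0$ and $|O_\epsilon|=(1+\epsilon|R-\gamma T|)^{-1}$ on $\mathbb T$. It exists because $\log(1+|R-\gamma T|)$ is integrable, by Proposition~\ref{bdry}.

\begin{theorem}\label{data}
Let $(q,r)$ be subcritical, with $q,r\in\ell^\rho(\mathbb Z)$ for some $\rho<2$.
\begin{enumerate}
\item[\rm(a)] Dependency functions $\gamma$ and $\bar\gamma$ exist. For any choice of $\gamma$ and all $k\in\mathbb Z$,
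\begin{equation}\label{kernel}
\Omega_k=\Res_{\lambda=0}\big(\gamma T\lambda^{k-1}\big)
+\lim_{\epsilon\downarrow0}\frac1{2\pi i}\oint_{\mathbb T}O_\epsilon\,(R-\gamma T)\,\lambda^{k-1}\,d\lambda.
\end{equation}
The same formula, applied to $\bar R,\bar T,\bar\gamma$ as functions of $1/\lambda$, gives $\bar\Omega_k$.
\item[\rm(b)] Among the pairs satisfying these hypotheses, $(q,r)$ is uniquely determined by $T,\bar T,R,\bar R,\gamma,\bar\gamma$. It is obtained from \eqref{kernel}, \eqref{Mar}, and \eqref{recover}. If $1/T$ and $1/\bar T$ have no singular inner factors, the dependency constants may replace $\gamma$ and $\bar\gamma$ in the data.
\item[\rm(c)] If $1/T$ has no singular inner factor and finitely many zeros $\lambda_j$ in the disk, and if $R\in L^1(\mathbb T)$, then
\begin{equation}\label{classical}
\Omega_k=\frac1{2\pi i}\oint_{\mathbb T}R\,\lambda^{k-1}\,d\lambda
-\sum_j\Res_{\lambda=\lambda_j}\big(\gamma T\lambda^{k-1}\big).
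\end{equation}
The analogous statement holds for $\bar\Omega_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\omega_n:=\sum_{k>n}\Omega_k\lambda^{-k}\in L^2(\mathbb T)$ and $\chi_n:=z^n(\bar\psi_n+\omega_n\psi_n)$. By Theorem~\ref{main}(a), $\chi_n$ is integrable. For $i\ge1$ its Fourier coefficient at $\lambda^{-i}$ is $\Gamma_n\bar W_n^i=0$. Hence $\chi_n\in H^1$, and
\[
\gamma_n:=\lambda^{-n}\det[\chi_n\ \ z^n\phi_n]\in\lambda^{-n}N^+.
\]
From \eqref{scat} we get
\begin{equation}\label{key}
R-\gamma_nT=\omega_n,\qquad T(\phi_0-\gamma_0\psi_0)=\chi_0,\qquad \det[\chi_0\ \psi_0]=1.
\end{equation}
So $\gamma_0$ is a dependency function. For $n<0$, \eqref{key} gives
\[
\gamma_0T=\sum_{n<k\le0}\Omega_k\lambda^{-k}+\gamma_nT,
\]
first on $\mathbb T$ and then in the disk. The last term vanishes at $0$ to order at least $|n|$. Thus $\Res_{0}(\gamma_0T\lambda^{k-1})$ equals $\Omega_k$ for $k\le0$, and it is zero for $k\ge1$. In other words,
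\begin{equation}\label{split}
\Omega_k=\Res_{\lambda=0}\big(\gamma_0T\lambda^{k-1}\big)+\frac1{2\pi i}\oint_{\mathbb T}\omega_0\lambda^{k-1}\,d\lambda,\qquad k\in\mathbb Z.
\end{equation}

Let $\gamma$ be any dependency function and put $u:=(\gamma_0-\gamma)T$. The entries of $u\psi_0$ are in $N^+$, so $u=\det[\chi_0\ \ u\psi_0]\in N^+$. Also $R-\gamma T=\omega_0+u$. Since $|O_\epsilon|\le1$ and $O_\epsilon(0)\to1$, we have $O_\epsilon\to1$ in $H^2$, and so $O_\epsilon\omega_0\to\omega_0$ in $L^1$. The function $O_\epsilon u=O_\epsilon(R-\gamma T)-O_\epsilon\omega_0$ lies in $N^+\cap L^2=H^2$. Its Fourier coefficients are therefore its Taylor coefficients, and these tend to those of $u$. Hence the right-hand side of \eqref{kernel} equals that of \eqref{split}. For $\bar\Omega$ we repeat the argument in $1/\lambda$, starting from $z^{-n}(\psi_n+\bar\psi_n\sum_{k>n}\bar\Omega_k\lambda^k)$. This proves (a).

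Part (b) follows from (a), Theorem~\ref{main}(c), and the remarks after the definition. In the situation of (c), subtracting from $\gamma_0T=R-\omega_0$ its principal parts at the $\lambda_j$ leaves a function in $N^+\cap L^1=H^1$. So the residue theorem applies to $\gamma_0T\lambda^{k-1}$, and \eqref{split} becomes \eqref{classical} with $\gamma_0$ in place of $\gamma$. The residues at $\lambda_j$ are the same for $\gamma$, because $u$ is analytic.
\end{proof}

For rapidly decaying potentials without spectral singularities, $1/T$ is continuous on the closed disk and nonzero on $\mathbb T$. Then (c) applies, and \eqref{classical} is the kernel of \cite{AE}, where the sum of residues is written with a matrix triplet.

\section{The characterization of the kernels}

We now ask which sequences occur as kernels. We consider those satisfying
\begin{equation}\label{c1}
\nu(\Omega)=\nu(\bar\Omega)=0,
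\end{equation}
and those that are $O(1/k)$ at $+\infty$ with
\begin{equation}\label{c2}
\limsup_{k\to+\infty}k|\Omega_k|\cdot\limsup_{k\to+\infty}k|\bar\Omega_k|<\frac1{\pi^2}.
\end{equation}
As in Theorem~\ref{main}, nothing is assumed or asserted about decay at $-\infty$.

\begin{theorem}\label{char}
Let $\Omega,\bar\Omega$ satisfy \eqref{c1} or \eqref{c2}. They are the kernels of a subcritical pair if and only if the following hold:
\begin{enumerate}
\item[\rm(a)] $\bar\Omega_k=G_k-G_{k+1}$ for some $G\in\ell^2_+$.
\item[\rm(b)] $\mathcal M_n$ is invertible for every $n$.
\item[\rm(c)] The solution to \eqref{Mar} satisfies $\sum_{h\ge0}[M_n^h]_2\ne0$ for every $n$.
\end{enumerate}
Moreover, $(q,r)\mapsto(\Omega,\bar\Omega)$ is a bijection from the subcritical pairs with $\nu(w)=0$ onto the kernels satisfying \eqref{c1} and {\rm(a)--(c)}.
\end{theorem}

\begin{proof}
Under (a) and (b), summing the equations $W_n^i=0$ and telescoping shows that the series in (c) converges, with
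\begin{equation}\label{sumM}
\sum_{h\ge0}M_n^h=\begin{bmatrix}0\\1\end{bmatrix}-\sum_{h\ge0}\bar M_n^h\,G_{n+h+1}.
\end{equation}

\emph{Necessity.} Condition (b) is Theorem~\ref{main}(c). Put $G_k^t:=\sum_{i\ge0}t^{i+1}\bar\Omega_{k+i}$. Multiplying $[W_k^i]_1=0$ by $t^i$ and summing, we see that $L_n$ maps $(G^t_{n+1+i})_i$ to $-(S_{n+i}^{12}(t))_i$. By Theorems~\ref{abel} and \ref{main}(d), $G^t$ is bounded in $\ell^2$ on a half line. Since $G_k^t-tG_{k+1}^t=t\bar\Omega_k$, a weak limit as $t\uparrow1$ satisfies (a) there, and it extends to all $k$. By Abel's theorem and Theorem~\ref{abel}, the sum in (c) is $1/d_{n+1}\ne0$.

\emph{Sufficiency.} Solve \eqref{Mar} at every site. By Proposition~\ref{step}(c), all $\sigma_n$ and $\sigma_n'$ are nonzero, so \eqref{two} defines $p_n$ and $s_n$. By Proposition~\ref{step}(a) and uniqueness, the solutions satisfy \eqref{rec}. By Proposition~\ref{step}(b), $1-p_ns_n\ne0$. Note that $p_n=[M_n^1]_1$ and $s_n=[\bar M_n^1]_2$.

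Under \eqref{c1} put $v:=\max\{|\Omega|,|\bar\Omega|\}$. Under \eqref{c2}, a diagonal conjugation lets us assume that both kernels are bounded by $v_k:=c/k$ for large $k$, with $c<1/\pi$. In both cases $\|H_n(v)\|\le\theta_0<1$ for large $n$, so \eqref{Mar} is solved by its Neumann series. Hence the $\ell^2$ norms of $(M_n^h)_{h\ge1}$ and $(\bar M_n^h)_{h\ge1}$ tend to $0$ as $n\to+\infty$. The terms of the series for $p_n$ and $s_n$ are bounded by $v_{n+1}$ and by
\[
\sum_{h_1,\dots,h_{2l}\ge1}v_{n+1+h_1}v_{n+h_1+h_2}\cdots v_{n+h_{2l-1}+h_{2l}}v_{n+h_{2l}},\qquad l\ge1.
\]
Lowering $h_2,h_4,\dots$ by one, we obtain
\begin{equation}\label{neu}
|p_n|,\,|s_n|\le\sum_{m\text{ odd}}\big(H_{n+1}(v)^m\big)_{00}.
\end{equation}

Assume \eqref{c1}. Adding $j$ and $i$ alternately to the summation indices shows that $(H_{n+1+i+j}(v)^m)_{00}\le(H_{n+1}(v)^m)_{ij}$ for odd $m$. So \eqref{neu} bounds $\|H_n(|p|)\|$ and $\|H_n(|s|)\|$ by $\sum_{m\text{ odd}}\|H_{n+1}(v)\|^m$, and $\nu(p)=\nu(s)=0$.

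Assume \eqref{c2}. Let $K_m$ be the $m$th iterate of the kernel $1/(y+y')$ on $(1,\infty)$. Comparing sums with integrals and rescaling gives
\[
\big(H_{n+1}(v)^m\big)_{00}\le\frac{2c^m}{n-1}\,K_m(1,1).
\]
We use Mehler's diagonalization, for which see \cite{Ya}. The Legendre functions $P_{-1/2+i\tau}$, $\tau>0$, equal $1$ at $y=1$ and are generalized eigenfunctions of this kernel with eigenvalues $\pi/\cosh\pi\tau$. They define a unitary transform from $L^2(1,\infty)$ to $L^2(\tau\tanh\pi\tau\,d\tau)$. Hence
\[
K_m(1,1)=\int_0^\infty\Big(\frac\pi{\cosh\pi\tau}\Big)^m\tau\tanh\pi\tau\,d\tau
=\frac1{\pi m}\int_0^\infty\Big(\frac\pi{\cosh\pi\tau}\Big)^m d\tau.
\]
By \eqref{neu}, both $(n-1)|p_n|$ and $(n-1)|s_n|$ are at most
\[
\frac2\pi\int_0^\infty\artanh\Big(\frac{\pi c}{\cosh\pi\tau}\Big)d\tau=\frac{\arcsin\pi c}\pi<\frac12,
\]
where the equality follows by differentiating in $c$.

In both cases $\nu(\max\{|p|,|s|\})<\pi/2$. By \eqref{rec} and the uniqueness in Proposition~\ref{jost}, the vectors $M_n^h,\bar M_n^h$ are the Jost coefficients of $(p,s)$. Let $[\xi_n\ \eta_n]^T$ be the vector \eqref{sumM}. By \eqref{rec} it solves \eqref{AL} at $z=1$. We have $\eta_n\to1$ by \eqref{sumM}, $\xi\in\ell^2_+$ by Theorem~\ref{main}(d), and $\eta_n\ne0$ by (c). Propositions~\ref{back} and \ref{gauge}(b) give a subcritical pair with the prescribed kernels, and it has $\nu(w)=0$ under \eqref{c1}. The statement about the bijection now follows from Theorem~\ref{main}(b),(c).
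\end{proof}

\section{The optimality of the decay condition}

A Hankel condition on the size of the potentials cannot be avoided. If $q\equiv0$, then \eqref{Mar} forces $\Omega_k=-r_k$. So if a nonnegative sequence $v$ has $\nu(v)=\infty$, the Marchenko operator of $(0,\epsilon v)$ is unbounded for every $\epsilon>0$. If $\nu(v)<\infty$, then all pairs with $|q|,|r|\le\epsilon v$ are subcritical for small $\epsilon$. Our last theorem shows that the constants in \eqref{sub} and \eqref{coul} are also best possible.

\begin{theorem}\label{sharp}
There are distinct pairs $(q^c,r^c)$, $c\in\mathbb C\setminus\mathbb R$, satisfying \eqref{nd} and having the following properties:
\begin{enumerate}
\item[\rm(a)] As $n\to\pm\infty$, we have $|nq_n^c|\to1/4$ and $|nr_n^c|\to1/2$. Thus \eqref{coul} holds with $\alpha\beta=1/8$, and $\nu(w)\le\pi/2$ for $\kappa=1$.
\item[\rm(b)] The coefficients $T,\bar T,R,\bar R$ do not depend on $c$.
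\item[\rm(c)] The functions $T$ and $\bar T$ are bounded and analytic in $|\lambda|<1$ and $|\lambda|>1$, respectively, and $|R|,|\bar R|<1$ almost everywhere. So there are no bound states off $\mathbb T$, and $\gamma=\bar\gamma=0$ are dependency functions for every $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{A reference pair.} Let $a_0:=0$ and $a_n:=1/(2n)$ for $n\ne0$, and put $p_n=s_n:=(-1)^na_n$. Let $\vartheta_n:=\sum_{j\ge n}\artanh p_j$. Since $p$ is odd, $\vartheta_{1-n}=\vartheta_n$. Thus $\vartheta_n=(-1)^n/(4n)+O(n^{-2})$ at both ends. The sequences
\[
\xi_n:=\delta_n^{1/2}\sinh\vartheta_n,\qquad \eta_n:=\delta_n^{1/2}\cosh\vartheta_n
\]
solve \eqref{AL} at $z=1$. Proposition~\ref{back} gives a pair with
\begin{equation}\label{asym}
q_n=\frac{(-1)^n}{4n}+o\Big(\frac1{|n|}\Big),\quad
r_{n+1}=\frac{(-1)^n}{2n}+o\Big(\frac1{|n|}\Big),\qquad n\to\pm\infty.
\end{equation}

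We check (c) for this pair. Write $z^{-n}\psi_n^{(p,s)}=[x_n\ y_n]^T$. For $|\lambda|<1$,
\[
|y_n|^2-|x_n|^2\ge(1-p_n^2)\big(|y_{n+1}|^2-|x_{n+1}|^2\big),
\]
and so $|y_n|^2-|x_n|^2\ge\delta_{-\infty}>0$. Letting $n\to-\infty$ in $1/T=\det[\phi_n\ \psi_n]$ gives $1/T=y_n(d_{-\infty}+o(1))$. Hence $|1/T|\ge|d_{-\infty}|\,\delta_{-\infty}^{1/2}$. The argument for $\bar T$ is symmetric. For $z\in\mathbb T$, the quantity $(|[\Psi_n]_1|^2-|[\Psi_n]_2|^2)/\delta_n$ is constant along any solution to \eqref{AL}. Applying this to $\Gamma_n^{-1}\phi_n$ and $\Gamma_n^{-1}\bar\phi_n$ gives $|R|,|\bar R|<1$.

\emph{A Darboux transformation.} For nonreal $c$, define $t_0:=c$ and $t_n-t_{n-1}:=1/|2n-1|$ for $n\in\mathbb Z$. Put
\[
b_n:=\frac1{|2n-1|\,t_n},\qquad \tilde a_n:=a_n+b_n(1-a_n),\qquad
\tilde p_n=\tilde s_n:=(-1)^n\tilde a_n.
\]
Each $b_n$ is nonreal, and $b_n=O(1/(|n|\log|n|))$ at both ends. We claim that
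\begin{equation}\label{ba}
\tilde a_n-a_n=b_n(1-a_n)=b_{n+1}(1+\tilde a_n).
\end{equation}
For $n\ne0$ all three expressions equal $1/(2|n|t_n)$, because $1+\tilde a_n=|2n+1|\,t_{n+1}/(2|n|t_n)$. For $n=0$ they equal $1/c$. From \eqref{ba} we get $1-\tilde p_n^2=(1-p_n^2)(1-b_n)/(1-b_{n+1})\ne0$, and hence $\tilde\delta_n=(1-b_n)\delta_n$. Define
\[
\mathcal D_n(\lambda):=I+\frac{b_n}{1+\lambda}
\begin{bmatrix}-1&(-1)^n\lambda\\ (-1)^n&-\lambda\end{bmatrix}.
\]
Direct multiplication gives
\begin{align*}
Z^{-1}\mathcal D_nZP_n&=P_n+\frac{b_n(1-a_n)}{1+\lambda}
\begin{bmatrix}-1&(-1)^n\\ (-1)^n\lambda&-\lambda\end{bmatrix},\\
\tilde P_n\mathcal D_{n+1}&=\tilde P_n+\frac{b_{n+1}(1+\tilde a_n)}{1+\lambda}
\begin{bmatrix}-1&-(-1)^n\lambda\\ -(-1)^n&-\lambda\end{bmatrix}.
\end{align*}
These are equal by \eqref{ba}. So $\mathcal D_n$ maps solutions to \eqref{AL} for $(p,s)$ to solutions for $(\tilde p,\tilde s)$.

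\emph{The family.} Put $[\tilde\xi_n\ \tilde\eta_n]^T:=\mathcal D_n(1)[\xi_n\ \eta_n]^T$. This differs from $[\xi_n\ \eta_n]^T$ by $O(b_n)$. Moreover,
\[
\tilde\eta_n=\eta_n+\tfrac12b_n\big((-1)^n\xi_n-\eta_n\big)
\]
is nonreal, because $\xi_n,\eta_n$ are real and $|\xi_n|<\eta_n$. In particular $\tilde\eta_n\ne0$. Proposition~\ref{back} gives a pair $(q^c,r^c)$, and by \eqref{qr} it still satisfies \eqref{asym}. This proves (a). The pairs are distinct, since each determines $\tilde p_0=1/c$ through \eqref{ps}.

By the formulas for $d_{n+1}$ and $e_n$ in Proposition~\ref{back}, the gauge matrix $\tilde\Gamma_n$ of $(q^c,r^c)$ has the same limits as $\Gamma_n$ at both ends. Thus $\tilde\Gamma_n\mathcal D_n\Gamma_n^{-1}\to I$ as $n\to\pm\infty$ for every $\lambda\ne-1$. This matrix therefore carries the four Jost solutions of the reference pair to those of $(q^c,r^c)$. It preserves the relations \eqref{scat}, which proves (b) and (c).
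\end{proof}

These pairs lie in $\ell^\rho(\mathbb Z)$ for every $\rho>1$ and share their scattering data, so Theorem~\ref{data}(b) fails at the critical constant. The proof of that theorem uses subcriticality only through Theorem~\ref{main}(a)--(c). Those conclusions therefore cannot all hold for more than one member of the family, and Theorem~\ref{main} fails at the critical constant as well.

\begin{thebibliography}{99}

\bibitem{APT} M. J. Ablowitz, B. Prinari, and A. D. Trubatch, \emph{Discrete and continuous nonlinear Schr\"odinger systems}, Cambridge Univ. Press, 2004.

\bibitem{AE} T. Aktosun and R. Ercan, \emph{Direct and inverse scattering problems for the first-order discrete system associated with the derivative NLS system}, Stud. Appl. Math. {\bf 148}, 270--339 (2022). Our references follow the numbering of arXiv:2101.08935.

\bibitem{AEU} T. Aktosun, R. Ercan, and M. Unlu, \emph{The generalized Marchenko method in the inverse scattering problem for a first-order linear system with energy-dependent potentials}, J. Math. Phys. Anal. Geom. {\bf 19}, 3--58 (2023).

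\bibitem{ALMTW} M. Alexis, L. Lin, G. Mnatsakanyan, C. Thiele, and J. Wang, \emph{Infinite quantum signal processing for arbitrary Szeg\H o functions}, arXiv:2407.05634.

\bibitem{BK} A. M. Bruckstein and T. Kailath, \emph{Inverse scattering for discrete transmission-line models}, SIAM Rev. {\bf 29}, 359--389 (1987).

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. {\bf 179}, 409--425 (2001).

\bibitem{D} P. L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.

\bibitem{E} R. Ercan, \emph{Inverse scattering for the linear system associated with the coupled Gerdjikov-Ivanov equations}, Electron. J. Differential Equations {\bf 2026}, No. 37, 1--32.

\bibitem{GKPY} L. Golinskii, A. Kheifets, F. Peherstorfer, and P. Yuditskii, \emph{Scattering theory for CMV matrices: uniqueness, Helson-Szeg\H o and strong Szeg\H o theorems}, arXiv:1008.3284.

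\bibitem{GR1} S. Grudsky and A. Rybkin, \emph{Soliton theory and Hankel operators}, arXiv:1310.3873.

\bibitem{GR2} S. Grudsky and A. Rybkin, \emph{The inverse scattering transform for weak Wigner-von Neumann type potentials}, arXiv:2203.13325.

\bibitem{KS} M. Klaus and J. K. Shaw, \emph{On the eigenvalues of Zakharov-Shabat systems}, SIAM J. Math. Anal. {\bf 34}, 759--773 (2003).

\bibitem{M} G. Mnatsakanyan, \emph{$\ell^1$ mapping properties, smoothness and decay for $SU(2)$-valued nonlinear Fourier transform}, arXiv:2603.02021.

\bibitem{PVY} F. Peherstorfer, A. Volberg, and P. Yuditskii, \emph{CMV matrices with asymptotically constant coefficients. Szeg\H o over Blaschke class, scattering theory}, arXiv:0710.5213.

\bibitem{R} A. Rybkin, \emph{Norming constants of embedded bound states and bounded positon solutions of the Korteweg-de Vries equation}, arXiv:2112.08574.

\bibitem{TT} T. Tao and C. Thiele, \emph{Nonlinear Fourier analysis}, arXiv:1201.5129.

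\bibitem{T02} T. Tsuchida, \emph{Integrable discretizations of derivative nonlinear Schr\"odinger equations}, J. Phys. A {\bf 35}, 7827--7847 (2002).

\bibitem{T12} T. Tsuchida, \emph{A refined and unified version of the inverse scattering method for the Ablowitz-Ladik lattice and derivative NLS lattices}, arXiv:1206.3210.

\bibitem{VY} A. Volberg and P. Yuditskii, \emph{On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals or a Cantor set of positive length}, Comm. Math. Phys. {\bf 226}, 567--605 (2002).

\bibitem{Ya} D. R. Yafaev, \emph{A commutator method for the diagonalization of Hankel operators}, Funct. Anal. Appl. {\bf 44}, 295--306 (2010).

\bibitem{Y} N. Yanagihara, \emph{Multipliers and linear functionals for the class $N^+$}, Trans. Amer. Math. Soc. {\bf 180}, 449--461 (1973).

\end{thebibliography}

\end{document}
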